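\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\P{{\mathbb P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Large-$N$ Limit of\\
Critical Crossing Probabilities in Mandelbrot's\\
Fractal Percolation Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Mandelbrot's fractal percolation in $[0,1]^d$, $d\geq2$, where
at each step every surviving cube is cut into $N^d$ equal parts. Broman and
Camia showed that the probability of crossing the unit cube at the critical
value $p_c(N,d)$ converges to one as $N\to\infty$. We give a short proof of
their theorem in all dimensions.

Like the original proof, ours uses the known limit of $p_c(N,d)$ and the
decay of subcritical Bernoulli percolation. It does not use the theory of
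essential enhancements, Russo's formula or differential inequalities. These
are replaced by an exchange of probability mass inside boxes of side five,
which also gives an explicit bound on the crossing probability for every $N$.
\end{abstract}

\section{Introduction and Main Results}

Mandelbrot's fractal percolation process~\cite{Mandelbrot} depends on two
integers $d,N\geq2$ and a parameter $p\in[0,1]$. It starts from
$C_N^0=[0,1]^d$. The set $C_N^j$ is a union of closed cubes of side $N^{-j}$.
To obtain $C_N^{j+1}$, we cut each of these into $N^d$ equal closed cubes and
keep every new cube with probability $p$, all choices being independent. The
limit set is $C_N:=\bigcap_j C_N^j$.

We say that a subset of a cube \emph{crosses it in direction $i$} if one of
its connected components meets both faces orthogonal to the $i$th coordinate
axis. Let
\[
\theta_{N,d}(p):=\P_p\bigl(C_N\text{ crosses }[0,1]^d
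\text{ in direction }1\bigr).
\]
This function is non-decreasing in $p$, and the critical value is
\[
p_c(N,d):=\inf\{p:\theta_{N,d}(p)>0\}.
\]

Chayes, Chayes and Durrett~\cite{CCD} found that $\theta_{N,2}$ is positive
at the critical value (see also~\cite{DM}). The behavior of $p_c(N,d)$ for
large $N$ was determined by Chayes and Chayes~\cite{ChCh} for $d=2$ and by
Falconer and Grimmett~\cite{FG} in general. It converges to the critical
density $p_c$ of site percolation on a lattice ${\mathbb L}^d$, defined in
Section~\ref{sec-weak}. This locates the transition, but leaves open how
likely a crossing is when it takes place. That question is answered by the
main theorem of Broman and Camia~\cite{BC}. (See~\cite{KT} for a survey of
later work.)

\begin{theorem}[\cite{BC}] \label{thm-main}
For every $d\geq2$,
\[
\lim_{N\to\infty}\theta_{N,d}(p_c(N,d))=1.
\]
\end{theorem}

Since $\theta_{N,d}$ vanishes below the critical value, the theorem has the
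following consequence.

\begin{corollary}[\cite{BC}]
Let $d\geq2$. For all sufficiently large $N$, the function $\theta_{N,d}$
has a jump at $p_c(N,d)$.
\end{corollary}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm-main}. We read it off from the following inequality, in
which $N$ need not be large.

\begin{theorem} \label{thm-bound}
Let $d,N\geq2$ and $M:=5^d$. For every $p\in[p_c(N,d),1]$,
\begin{equation} \label{eq-bound}
\left(\frac{p(1-p)\,(1-\theta_{N,d}(p))^d}{M+1}\right)^{M}\leq p-p_c .
\end{equation}
\end{theorem}

Our starting point is taken from~\cite{BC}. One regards the cubes of a given
level as sites of ${\mathbb L}^d$, and notes that a retained cube which the
fractal does not cross is a partial obstacle. The main task is to show that
such obstacles raise the percolation threshold. In~\cite{BC} they are turned
into a ``diminishment'' of site percolation. A differential inequality for
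the diminished model is then integrated along the orbits of a vector field.
For the proof of that inequality, \cite{BC} refers to the argument of
Aizenman and Grimmett~\cite{AG}, which compares two kinds of pivotal sites by
steering two non-touching paths into a prescribed pattern. This step is
delicate. Balister, Bollob\'as and Riordan~\cite{BBR} showed that the
combinatorial claim behind it in~\cite{AG} is false, and their repair does
not cover ${\mathbb L}^d$ for $d\geq3$.

We make two changes. First, our obstacles are the cubes that are crossed in
\emph{no} direction. A path entering a box is then stopped by such a cube on
the boundary of the box, unless it comes in by a corner. As a result no
steering is needed, and one fixed pattern serves for all entry points and
all dimensions (Lemma~\ref{lemma-box}). Second, we trade obstacles for closed
sites directly, one box at a time (Lemma~\ref{lemma-exchange}). This takes
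the place of the differential inequality and its integration, and requires no
separate construction near the boundary. \\

\noindent{\bf Remark.} The idea of comparing two perturbations of percolation
by altering a path between its first and last visits to a box is due to
Aizenman and Grimmett~\cite{AG}. Changing a product measure one piece at a
time is a classical device, used in percolation for instance by
McDiarmid~\cite{McDiarmid}. Coupling proofs of strict inequalities in other
models can be found in~\cite{LUV,MPR}. We use no result from these papers or
from~\cite{BC}. Besides Harris' inequality (see~\cite{G}), we quote only
Theorems~\ref{thm-decay} and~\ref{thm-FG} below. The original proof relies on
both, on the first through the equivalence of two definitions of $p_c$. The
further results of~\cite{BC}, on sheets and on the speed of convergence of
$p_c(N,2)$, are not treated here.

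\section{Percolation with Weak and Strong Sites} \label{sec-weak}

In this section we introduce a lattice model and compare it with Bernoulli
site percolation. Write $\|\cdot\|$ for the maximum norm and let
$B_n:=\{v\in{\mathbb Z}^d:\|v\|\leq n\}$, so that $|B_2|=M$. The lattice
${\mathbb L}^d$ has vertex set ${\mathbb Z}^d$, and two sites $x,y$ are
adjacent when $\|x-y\|=1$ and $x_i=y_i$ for some $i$. Equivalently, the
distinct cubes $x+[0,1]^d$ and $y+[0,1]^d$ have more than one point in common.

Let $p_c$ be the critical density for the existence of an infinite open
cluster in Bernoulli site percolation on ${\mathbb L}^d$. Since
${\mathbb L}^d$ has bounded degree and contains the square lattice,
$0<p_c<1$. The following standard fact goes back to
Menshikov~\cite{Menshikov} and Aizenman and Barsky~\cite{AB}. In this form it
is a special case of Theorem~3 of~\cite{AV}.

\begin{theorem}[\cite{Menshikov,AB,AV}] \label{thm-decay}
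For Bernoulli site percolation on ${\mathbb L}^d$ at any density below $p_c$,
there is an $\alpha>0$ such that, for all $m\geq1$, the open cluster of the
origin has at least $m$ sites with probability at most $e^{-\alpha m}$.
\end{theorem}

In our model each site is \emph{closed}, \emph{weak} or \emph{strong}. Weak
and strong sites are called \emph{open}. Under the measure $\P_{p,w}$ the
states are independent, and the three possibilities have probabilities $1-p$,
$w$ and $p-w$ respectively.

A \emph{walk} is a sequence $v_0,\ldots,v_m$ of open sites, not necessarily
distinct, in which consecutive sites are adjacent. It is \emph{admissible} if
\begin{equation} \label{eq-adm}
\|v_{l+1}-v_{l-1}\|\leq1
\quad\text{whenever $0<l<m$ and $v_l$ is weak.}
\end{equation}
Thus a walk may turn at a weak site, but may not pass from one side of it to
the opposite side. Fix $n\geq6$. An \emph{arm} is an admissible walk from the
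origin to a site of norm $n$, and $A_n$ is the event that an arm exists. This
event is increasing for the order closed $<$ weak $<$ strong.

\begin{lemma} \label{lemma-exchange}
Suppose that $0\leq u\leq\min\{1-p,\,w/(M+1)\}$ and $p-u^M<p_c$. Then
$\P_{p,w}(A_n)$ tends to zero exponentially fast as $n\to\infty$.
\end{lemma}

The proof rests on a deterministic statement about a single box. Let
\[
V_n:=\{x\in{\mathbb Z}^d:3\leq\|x\|\leq n-3\},\qquad \Lambda_x:=x+B_2 .
\]
If $x\in V_n$, both ends of every arm lie outside $\Lambda_x$.

\begin{lemma} \label{lemma-box}
Let $x\in V_n$ and fix the states of all sites outside $\Lambda_x$. For
$O\subset\Lambda_x$, let $O^{s}$ (resp., $O^{w}$) be the configuration in
which the sites of $O$ are strong (resp., weak) and the other sites of
$\Lambda_x$ are closed. Then at least one of the following holds.
\begin{itemize}
\item[{\rm(I)}] There is a set $O\subset\Lambda_x$ with $O^{s}\in A_n$ and
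$O^{w}\notin A_n$.
\item[{\rm(II)}] Whatever the states in $\Lambda_x$, closing $x$ does not
affect whether $A_n$ occurs.
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lemma-exchange}.} Starting from
$\P_{p,w}$, go through the sites $x\in V_n$ in any order. For each $x$,
change the current product measure by two moves:
\begin{itemize}
\item[1.] at every site of $\Lambda_x$, shift probability $u$ from ``weak''
to ``strong'';
\item[2.] at $x$, shift probability $u^M$ from ``weak'' to ``closed''.
\end{itemize}
In total, at most $Mu+u^M\leq w$ is taken from ``weak'' at any site, so all
the moves are possible. At every stage, each site is closed with probability
at least $1-p\geq u$.

We claim that the two moves for $x$, taken together, do not decrease the
probability of $A_n$. Condition on the states outside $\Lambda_x$, whose law
they do not change. Realize move~1 by a coupling in which the sites of
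$\Lambda_x$ are independent, and each of them goes from weak to strong with
probability $u$ and otherwise keeps its state. This destroys no arm. In
case~(II) of Lemma~\ref{lemma-box}, move~2 costs nothing, and the claim
follows. In case~(I), with probability at least $u^M$, all sites of $O$ go
from weak to strong while the rest of $\Lambda_x$ is closed. So move~1 raises
the conditional probability of $A_n$ by at least $u^M$. Move~2 lowers it by
at most $u^M$, and the claim follows again.

After the last move, the sites of $V_n$ are open independently with
probability $p-u^M<p_c$. Every arm contains a walk within $V_n$ from a site
of norm $3$ to a site of norm $n-3$, and this walk visits at least $n-5$
distinct sites. By the claim and Theorem~\ref{thm-decay},
$\P_{p,w}(A_n)\leq7^de^{-\alpha(n-5)}$. {QED} \\

\noindent{\bf Proof of Lemma~\ref{lemma-box}.} Use coordinates centered at
$x$, so that $\Lambda_x=B_2$, and suppose that (I) fails. By monotonicity,
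the occurrence of $A_n$ then depends only on the set $O$ of open sites of
$B_2$. Call $O$ \emph{good} if $A_n$ occurs. To obtain (II), it suffices to
show that $O\setminus B_1$ is good whenever $O$ is.

Let $Z:=\{-2,2\}^d$ be the set of corners of $B_2$, let
$S:=B_2\setminus(B_1\cup Z)$, and let $T$ be the set of sites of $B_1$ with
at most one zero coordinate. So $T$ is the frame formed by the edges of the
cube $B_1$. For $d=2$ the picture is
\[
\begin{matrix}
Z&S&S&S&Z\\
S&T&T&T&S\\
S&T&x&T&S\\
S&T&T&T&S\\
Z&S&S&S&Z
\end{matrix}
\]
We use three properties of these sets.
\begin{itemize}
\item[(a)] All neighbors of sites of $B_1$ lie in $B_1\cup S$, because a
corner differs from each site of $B_1$ in every coordinate.
\item[(b)] $T$ is connected, and every site of $S$ has a neighbor in $T$. To
find one, keep a coordinate that lies in $\{-1,0,1\}$ and round each of the
others to a nearest element of $\{-1,1\}$.
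\item[(c)] For each $i$, no two sites of $T$ with $i$th coordinate zero are
adjacent, because they differ by $2$ in some other coordinate.
\end{itemize}
Whenever we alter an arm below, each remaining visit to a site outside $B_2$
keeps its predecessor and its successor. The new walk is therefore admissible
once its sites in $B_2$ are declared strong.

Let $O$ be good and take an arm in $O^{s}$. We may assume that it visits
$B_1$. Let $a$ and $b$ be the sites of its first and last visits to $S$.
By~(a) these exist, and the two pieces of the arm up to the first visit and
from the last visit avoid $B_1$. If $a$ and $b$ are equal or adjacent, the
pieces join up, and $O\setminus B_1$ is good. Assume then that $a$ and $b$
are distinct and not adjacent. By~(b) we can join the pieces through $T$, so
\[
U:=(O\cap Z)\cup\{a,b\}\cup T
\]
is good. Hence there is an arm $\gamma$ in the \emph{weak} configuration
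$U^{w}$.

Consider a maximal stretch of consecutive sites of $\gamma$ in
$T\cup\{a,b\}$, and suppose that it visits $T$. Let $y$ and $z$ be the sites
just before and just after it. By~(a), the stretch begins at $a$ or $b$.
Since $a$ and $b$ are not adjacent, its second site is in $T$. Its first site
is weak, so~(\ref{eq-adm}) puts $y$ within distance one of $T$. Thus
$y\in B_2$, which forces $y\in O\cap Z$. In the same way, the stretch ends at
$a$ or $b$, and $z\in O\cap Z$.

Suppose that $y\neq z$, so that $\{y_i,z_i\}=\{-2,2\}$ for some $i$. The
$i$th coordinates of the two ends of the stretch are then nonzero and of
opposite signs. So one end is $a$, the other is $b$, and $a_i,b_i\neq0$.
Along the stretch the $i$th coordinate changes sign, and by~(c) it is never
zero twice in a row. It therefore takes the values $-1,0,1$ or $1,0,-1$ at
three consecutive sites. The middle site is weak, which
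contradicts~(\ref{eq-adm}).

Thus $y=z$, and all visits of $\gamma$ to $T$ occur in loops that start at a
corner and return to it without leaving $B_2$. Erasing these loops leaves a
walk whose sites in $B_2$ belong to $U\setminus T\subset O\setminus B_1$.
This walk is an arm in $(O\setminus B_1)^{s}$, so $O\setminus B_1$ is good.
{QED}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-bound}}

\subsection{Proof of Theorem~\ref{thm-bound}}

We first recall a standard consequence of compactness. In each direction,
\begin{equation} \label{eq-compact}
C_N\text{ crosses }[0,1]^d\quad\Longleftrightarrow\quad
C_N^j\text{ crosses }[0,1]^d\text{ for every }j.
\end{equation}
Indeed, each $C_N^j$ has finitely many components. If all these sets cross,
we can therefore choose a nested sequence of crossing components, and their
intersection is connected and meets both faces. By~(\ref{eq-compact}),
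$\theta_{N,d}$ is an infimum of polynomials in $p$. Being upper
semicontinuous and non-decreasing, it is right-continuous. \\

\noindent{\bf Proof of Theorem~\ref{thm-bound}.} The inequality is trivial
for $p=1$, so by right-continuity we may assume that $p_c(N,d)<p<1$. Then
$\theta:=\theta_{N,d}(p)>0$.

Declare each site $x\in{\mathbb Z}^d$ open with probability $p$, and run a
copy $(D_x^j)_{j\geq0}$ of the fractal process in the cube $Q_x:=x+[0,1]^d$,
all independently. Call an open site $x$ weak if $\bigcap_jD_x^j$ crosses
$Q_x$ in no direction, and strong otherwise. For each of the $d$ directions,
the absence of a crossing is a decreasing event of probability $1-\theta$. By
Harris' inequality, the states have law $\P_{p,w}$ with
\begin{equation} \label{eq-w}
w\geq p(1-\theta)^d .
\end{equation}
We will show that, for $L=N^k\geq7$,
\begin{equation} \label{eq-compare}
\theta\leq L^{d-1}\,\P_{p,w}(A_{L-1}).
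\end{equation}

Let $D^j$ be the union of the sets $D_x^j$ over the open sites
$x\in\{0,\ldots,L-1\}^d$. Up to scaling by $L$, the sequence $(D^j)_j$ is
distributed as $(C_N^{k+j})_j$ would be if nothing were discarded in the
first $k-1$ steps. So with probability at least $\theta$, every $D^j$ crosses
$[0,L]^d$ in direction~1. Suppose that this happens.

A given vertex of $Q_x$ belongs to $D_x^j$ with probability $p^j$, which
tends to zero. By this and~(\ref{eq-compact}), we can almost surely choose
$j$ so large that the following holds for all $x\in\{0,\ldots,L-1\}^d$: the
set $D_x^j$ contains no vertex of $Q_x$ and, if $x$ is weak, it crosses $Q_x$
in no direction.

Among the cubes of side $N^{-j}$ that make up $D^j$, take a chain joining the
two faces of $[0,L]^d$ orthogonal to the first axis, with each cube touching
the next. Split the chain into maximal runs that lie in a single unit cube,
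and let these unit cubes be $Q_{v_0},\ldots,Q_{v_m}$. The sites $v_l$ are
open. Consecutive unit cubes share a point that is not a vertex, so
$v_0,\ldots,v_m$ is a walk in ${\mathbb L}^d$. If $v_{l-1}$ and $v_{l+1}$
differ by $2$ in coordinate $i$, then the run in $Q_{v_l}$ crosses that cube
in direction $i$, so $v_l$ is not weak. Hence the walk is admissible. Since
$\|v_m-v_0\|=L-1$ and there are $L^{d-1}$ possibilities for $v_0$,
translation invariance gives~(\ref{eq-compare}).

Now let $u:=p(1-p)(1-\theta)^d/(M+1)$. By~(\ref{eq-w}),
$u\leq\min\{1-p,\,w/(M+1)\}$. If $p-u^M<p_c$, then
Lemma~\ref{lemma-exchange} shows that the right-hand side
of~(\ref{eq-compare}) tends to zero as $k\to\infty$, contrary to $\theta>0$.
Therefore $u^M\leq p-p_c$, which is~(\ref{eq-bound}). {QED}

\subsection{Proof of Theorem~\ref{thm-main}}

It remains to combine~(\ref{eq-bound}) with the convergence of the critical
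values mentioned in the introduction.

\begin{theorem}[\cite{ChCh,FG}] \label{thm-FG}
For every $d\geq2$, $p_c(N,d)\to p_c$ as $N\to\infty$.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{thm-main}.} Write $p_N:=p_c(N,d)$. By
Theorem~\ref{thm-FG}, $p_N\to p_c\in(0,1)$. For large $N$, taking $p=p_N$
in~(\ref{eq-bound}) gives
\[
\bigl(1-\theta_{N,d}(p_N)\bigr)^d\leq
\frac{M+1}{p_N(1-p_N)}\,(p_N-p_c)^{1/M},
\]
and the right-hand side tends to zero. {QED}

\end{document}
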